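\documentclass[11pt]{llncs}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{observation}{Observation}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\capa}{\mathrm{cap}}

\title{Approximation schemes for makespan minimization with arbitrary
symmetric uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider makespan minimization when each job has a nominal time and a
deviation, and an adversary scales the deviations by a vector from an
uncertainty set. An approximation scheme is known for identical machines and
the budgeted set of Bertsimas and Sim. We show that symmetry of the set is
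enough for a PTAS. Our main result is a deterministic PTAS on uniformly related
machines for \emph{every} permutation-invariant uncertainty set, given by a
value oracle. We also give a PTAS for the generalized makespan problem with
machine-independent job sizes, where each machine measures its load by its own
symmetric monotone norm. With machine-dependent sizes, this problem is known to
be hard to approximate within any constant. Finally, we prove that in the
oracle model no EPTAS exists, even for two identical machines.
\end{abstract}

\section{Introduction}

A robust schedule is judged by its worst behavior over a set of scenarios, so
its quality depends on how well this set describes the real uncertainty. Many
sets are in use. They include the budgeted set~\cite{BS03}, in which at most
$\Gamma$ jobs deviate, balls and their intersections with a box~\cite{BN00},
and sets with several bands of deviation~\cite{BD13}. In their standard forms
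these sets share one property: once each deviation is measured relative to its
own magnitude, all jobs are treated alike. This paper asks whether that
property suffices to approximate the makespan arbitrarily well.

Let us fix the model. There is a set $J$ of $n$ jobs and a set $M$ of $m$
machines with speeds $s_i>0$. Job $j$ has a nominal time $a_j\ge0$ and a
deviation $b_j\ge0$. The uncertainty set is a nonempty compact set
$\U\subseteq\R^n_+$, and in scenario $\xi\in\U$ job $j$ takes time
$(a_j+\xi_jb_j)/s_i$ on machine $i$. We call $\U$ \emph{symmetric} if it is
closed under permutations of the coordinates. We access $\U$ only through an
oracle for
\[
  \psi(v)=\max_{\xi\in\U}\langle\xi,v\rangle,\qquad v\in\R^n_+ .
\]
For $S\subseteq J$, let $a(S)=\sum_{j\in S}a_j$, and let $b_S$ be the vector
$b$ with the entries outside $S$ set to zero. The maximum over scenarios
commutes with the maximum over machines, which leads to the following problem.

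\begin{problem}{\sc Robust Scheduling with Symmetric Uncertainty
($Q|\U|C_{\max}$)}\label{pb:robust}
\begin{itemize}
\item Input: $J$, $M$, rational vectors $a,b,s$, and the oracle $\psi$ of a
symmetric set $\U$.
\item Output: a partition $(\sigma_i)_{i\in M}$ of $J$.
\item Objective function: minimize
$\max_i\,(a(\sigma_i)+\psi(b_{\sigma_i}))/s_i$.
\end{itemize}
\end{problem}

Apart from the trivial case $\psi=0$, the functions $\psi$ that arise are
exactly the symmetric monotone norms on $\R^n_+$. In our second problem there
are no nominal times, but the norm may depend on the machine.

\begin{problem}{\sc Scheduling with Machine-Dependent Norms}\label{pb:norms}
\begin{itemize}
\item Input: $J$, $M$, rational sizes $b_j\ge0$, and for each machine $i$ an
oracle for a symmetric monotone norm $\psi_i$.
\item Output: a partition $(\sigma_i)_{i\in M}$ of $J$.
\item Objective function: minimize $\max_i\psi_i(b_{\sigma_i})$.
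\end{itemize}
\end{problem}

This includes robust scheduling where each machine has its own speed and its
own symmetric set, provided that deviations are proportional to nominal times.

For the budgeted set and identical machines, Bougeret, Pessoa and
Poss~\cite{BPP19} gave a PTAS for constant $\Gamma$. The closest work to ours
is that of Bougeret, Jansen, Poss and Rohwedder~\cite{BJPR19}. For arbitrary
$\Gamma$ they obtained an EPTAS on identical machines and the ratio $2+\eps$ on
uniform machines. On unrelated machines they proved the ratio $3$ and a lower
bound of $2$. Their scheme describes each machine by one threshold, which has
constantly many relevant values, and then applies the EPTAS for few machine
types~\cite{JM17}. Loads given by norms were studied by Deng, Li and
Rabani~\cite{DLR23}, who gave an $O(\log n)$-approximation on unrelated
machines. Ayyadevara, Bansal and Prabhu~\cite{ABP23} showed that a factor
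$\Omega(\log^\delta n)$, for some $\delta>0$, is unavoidable there unless
$\mathsf{NP}\subseteq\mathsf{ZTIME}(n^{O(\log\log n)})$. Their bound holds even
if all machines use the same norm. We are not aware of an earlier PTAS for
Problem~\ref{pb:robust} or Problem~\ref{pb:norms}, even with identical
machines and a single general norm.

We give a PTAS for both problems. Section~\ref{sec:lower} shows that in the
oracle model the exponent of $n$ must depend on $\eps$, so the EPTAS
of~\cite{BJPR19} cannot be extended to all symmetric sets. The reason is that a
general norm can be sensitive to $\Theta(\log n)$ scales of job sizes at once.
A dynamic program therefore has to follow $\Theta(\log n)$ sums with only $O(1)$
bits for each on average, and Section~\ref{sec:dp} provides a lemma for this
purpose. In Section~\ref{sec:norms} we reduce both problems to the choice of one
configuration per machine and obtain the PTAS for Problem~\ref{pb:norms}.
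Section~\ref{sec:main} proves our main result, the PTAS for $Q|\U|C_{\max}$.
Nominal times raise the number of job types to $\Theta(\log^2n)$. We use a
fixed-point argument to order the machines so that only $O(\log n)$ sums matter
at any time. By~\cite{ABP23}, neither scheme extends to unrelated machines under
the assumption above. We do not narrow the gap that~\cite{BJPR19} left for the
budgeted set on unrelated machines, and we leave open the combination of
arbitrary nominal times with machine-dependent sets.

Throughout, $\eps$ is below a small absolute constant and $1/\eps$ is an
integer. The notation $O(\cdot)$ hides absolute constants, and $O_\eps(\cdot)$
hides constants depending only on $\eps$. Logarithms are to base $2$, and
$v^\downarrow$ is the vector $v$ sorted in nonincreasing order.

\section{A lower bound for two identical machines}\label{sec:lower}

We use the classical idea of hiding a small modification in a Euclidean ball.

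\begin{theorem}\label{thm:lower}
Any algorithm that finds a $(1+\eps)$-approximation for Problem~\ref{pb:robust}
with probability at least $1/2$ needs $n^{\Omega(\log(1/\eps))}$ oracle calls for
infinitely many $n$. This holds even for two identical machines and $a=0$, and
hence also for Problem~\ref{pb:norms}.
\end{theorem}

\begin{proof}
Let $B=\lfloor1/(40\eps)\rfloor$ and let $d$ be even. For $t=1,\dots,d$ create
$2B\cdot4^t$ jobs of deviation $2^{-t}$, so that $n=\Theta(B4^d)$. Let $Z$ be
the set of $z\in\{-B,\dots,B\}^d$ with $\sum_tz_t=0$. Pairing the coordinates
shows $|Z|\ge B^{d/2}$. Let $u_z\in\R^n_+$ be the sorted vector with
$(B+z_t)4^t$ entries $2^{-t}$ for each $t$, and zeros elsewhere. Then
$\|u_z\|_2^2=Bd$, and the jobs can be split into two sets with vectors $u_z$ and
$u_{-z}$. Put $v_z=u_z/\sqrt{Bd}$.

For $z,z'\in Z$ let $D_t=\sum_{k\le t}(z_k-z'_k)4^k$. There are $|D_t|$
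positions at which exactly one of $u_z,u_{z'}$ is at least $2^{-t}$. The next
smaller value is at most $2^{-t-1}$, so
$\|u_z-u_{z'}\|_2^2\ge\frac14\sum_t|D_t|4^{-t}$. Since
$|z_t-z'_t|\le(|D_t|+|D_{t-1}|)4^{-t}$, we get
\[
  \|z-z'\|_1\le 5Bd\,\|v_z-v_{z'}\|_2^2 .
\]
Say that a query $x\neq0$ \emph{hits} $z$ if
$\langle x^\downarrow,v_z\rangle>(1-\eps)\|x\|_2$. If $x$ hits $z$ and $z'$, then
$\|v_z-v_{z'}\|_2^2<8\eps$, and thus $\|z-z'\|_1\le d$. So a query hits at most
$2^d\binom{2d}{d}\le8^d$ elements of $Z$.

Choose $z\in Z$ uniformly at random and let
\[
  \U=\{\xi\in\R^n_+:\ \|\xi\|_2\le1,\
  \langle\xi^\downarrow,v_z\rangle\le1-\eps,\
  \langle\xi^\downarrow,v_{-z}\rangle\le1-\eps\}.
\]
Then $\OPT\le(1-\eps)\sqrt{Bd}$, and $\psi(x)=\|x\|_2$ whenever $x$ hits neither
$z$ nor $-z$. Run an algorithm that makes $Q$ queries with the answers
$\|x\|_2$, and count the two parts of its output as two further queries. With
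probability at least $1-2(Q+2)8^dB^{-d/2}$, none of them hits $z$ or $-z$. In
that case the run is also the run on $\U$, and its makespan is at least
$\sqrt{Bd}>(1+\eps)\OPT$. Hence $Q+2\ge\frac14(\sqrt B/8)^d$.
\qed\end{proof}

\section{An approximate dynamic program}\label{sec:dp}

Both schemes reduce to the following problem.

\begin{problem}{\sc Path with Counters}\label{pb:path}
\begin{itemize}
\item Input: an acyclic directed multigraph on a node set $V$, with a source and
a sink, and a set of counters $c$ with accuracies $\eta_c\in(0,1]$. Each node
$v$ has a set $\mathcal O(v)$ of \emph{open} counters and an interval
$I_{vc}\subseteq[0,1]$ for each $c\in\mathcal O(v)$. On every path, the nodes
where a given counter is open are consecutive. Counters start at $0$, and each
arc adds given nonnegative amounts to the counters open at both of its ends.
\item Output: a source--sink path that is \emph{feasible}, meaning that at each
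of its nodes $v$ every $c\in\mathcal O(v)$ has a value in $I_{vc}$.
\end{itemize}
\end{problem}

A path is \emph{almost feasible} if each of these values is within distance
$\eta_c$ of $I_{vc}$. The \emph{width} of an instance is
$W=\max_v\sum_{c\in\mathcal O(v)}\log(2/\eta_c)$.

\begin{lemma}\label{lem:dp}
There is a deterministic algorithm that, given an instance $I$ with a feasible
path, finds an almost feasible path in time $2^{O(W)}|I|^{O(1)}$.
\end{lemma}

Random rounding of the counters of a dynamic program goes back to
Lampis~\cite{Lam14}, where each counter costs a polylogarithmic factor. This is
too much for us. We use randomness only in the analysis, and we select partial
paths by a pessimistic estimator in the sense of Raghavan~\cite{Rag88}. The form
of the potential $\varphi$ below is borrowed from the Az\'ema--Yor
martingales~\cite{AY79}.

\begin{proof}
\emph{A barrier.} For a counter $c$, let $\gamma=\gamma_c$ be the power of two
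in $(\eta_c/16,\eta_c/8]$. For integers $\ell\ge0$ let
$\delta_c(\ell)=\gamma^24^{-\ell-1}$. For $x,K\ge0$ define
\[
  H_c(x,K)=\frac{\gamma}{\gamma+x-(1-\gamma)K}
          +\frac{\gamma}{\gamma+K-(1-\gamma)x},
\]
with value $\infty$ if a denominator is not positive. Note that $H_c(0,0)=2$,
and that
\begin{equation}\label{eq:close}
  H_c(x,K)<\infty\quad\Longrightarrow\quad|x-K|\le\gamma(1+\max\{x,K\}).
\end{equation}
Suppose that $H_c(x,K)\le2\cdot4^\ell$ and $\delta\le\delta_c(\ell)$. Given
$\Delta\ge0$, round it randomly to one of the two nearest multiples of $\delta$,
so that the result $\tilde\Delta$ has mean $\Delta$. We claim that
\begin{equation}\label{eq:super}
  \E\,H_c(x+\Delta,K+\tilde\Delta)\le H_c(x,K).
\end{equation}
Let $\tau$ be one of the two denominators. Then $\tau\ge\gamma/(2\cdot4^\ell)$,
so $\delta\le\gamma\tau/2$. The new denominator is $\tau'-X$, where
$\tau'=\tau+\gamma\Delta$, $\E X=0$, $|X|\le\delta\le\tau/2$ and
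$\E X^2\le\delta\Delta$. The claim follows from
\[
  \E\frac1{\tau'-X}=\frac1{\tau'}+\E\frac{X^2}{\tau'^2(\tau'-X)}
  \le\frac1{\tau'}+\frac{2\delta\Delta}{\tau'^2\tau}
  \le\frac1{\tau'}+\frac{\gamma\Delta}{\tau'\tau}=\frac1\tau .
\]

\emph{The algorithm.} A \emph{label} at $v$ consists of an almost feasible path
from the source to $v$, with counter values $x_c$, and of an estimate $K_c$ and
an integer level $\ell_c\ge0$ for every counter. We require
$H_c(x_c,K_c)\le2\cdot4^{\ell_c}$. The potential of the label is
\[
  \Psi=\sum_{u\in V}\ \prod_{c\in\mathcal O(u)}\varphi_c,
  \qquad\text{where}\quad
  \varphi_c=2^{\ell_c}+2^{-\ell_c}H_c(x_c,K_c).
\]
Its \emph{key} is $(K_c,\ell_c)_{c\in\mathcal O(v)}$. Put $\Theta=4|V|3^W$. A
key is \emph{admissible} if there are integers $\beta_c\ge\ell_c$ with
$\sum_{c\in\mathcal O(v)}\beta_c\le2\log\Theta$ such that each $K_c$ is a
multiple of $\delta_c(\beta_c)$ in $[0,2]$. As $|\mathcal O(v)|\le W$, there are
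$2^{O(W)}|V|^{O(1)}$ admissible keys at $v$.

We start at the source with all estimates and levels equal to zero, and process
the nodes in topological order. Each label stored at $v$ is extended along each
arc $(v,v')$ and combined with each admissible key at $v'$. Counters outside
$\mathcal O(v')$ keep their data. Results that are not labels are discarded. For
each node and key we store one label of minimum potential. All numbers have
polynomial encoding length, so this takes the claimed time. Any label at the
sink gives an almost feasible path.

\emph{The sink is reached.} Fix a feasible path and let $P_c$ denote its current
counter values. We follow this path with a random process that holds a stored
label at the current node. The process has its own copy of all estimates $K_c$,
which agrees with the label on the open counters. It also has a second level
$h_c$ for each counter, initially $0$, with $H_c(P_c,K_c)\le2\cdot4^{h_c}$. Let
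$\hat\Psi$ be defined like $\Psi$, but from the triples $(P_c,K_c,h_c)$. A step
along the next arc has three parts.
\begin{enumerate}
\item Independently for each counter with increment $\Delta>0$, round $\Delta$
as above with $\delta=\delta_c(\max\{\ell_c,h_c\})$. Add $\Delta$ to $x_c$ and
$P_c$, and add $\tilde\Delta$ to $K_c$.
\item While $H_c(x_c,K_c)>2\cdot4^{\ell_c}$, increase $\ell_c$ by one. Update
$h_c$ in the same way.
\item Replace the resulting label by the stored label with the same key.
\end{enumerate}
A counter that becomes open was never open on the path of the current label,
by the consecutiveness assumption. It is therefore still in its initial state,
and the two copies of its estimate agree.

Both potentials are multilinear in the terms $\varphi_c$, with nonnegative
coefficients. By~\eqref{eq:super}, part~1 does not increase their expectation.
Raising a level changes $\varphi_c$ by $2^{\ell}-2^{-\ell-1}H_c<0$, so part~2
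does not increase them.

Suppose that $\Psi+\hat\Psi\le\Theta$ after part~2. Since
$\varphi_c\ge2^{\ell_c}$, the levels $\ell_c$ of the open counters sum to at most
$\log\Theta$, and so do the levels $h_c$. For an open counter we have
$P_c\le1$. Thus~\eqref{eq:close} and $\gamma_c\le1/8$ give $K_c\le9/7$, then
$x_c\le2$, and finally $|x_c-P_c|\le6\gamma_c\le\eta_c$. So the extended path is
almost feasible. The levels of an open counter never decrease, so the key is
admissible with $\beta_c=\max\{\ell_c,h_c\}$. Hence the algorithm has considered
this label. Part~3 is therefore possible, and it does not increase $\Psi$.

Stop the process if $\Psi+\hat\Psi>\Theta$ after part~2. Then $\Psi+\hat\Psi$ is
a nonnegative supermartingale with initial value at most $2|V|3^W=\Theta/2$. The
process is thus stopped with probability at most $1/2$, and otherwise it reaches
a stored label at the sink.
\qed\end{proof}

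\section{A PTAS for machine-dependent norms}\label{sec:norms}

Steps 1--4 below are used for both problems. In these steps, the load of a set
$S$ on machine $i$ is $a(S)+\psi_i(b_S)$, and the machine has a speed $s_i$. We
may assume $\psi_i(1,0,\dots,0)=1$. In Problem~\ref{pb:robust} this is achieved
by rescaling $b$, and in Problem~\ref{pb:norms} by the choice of the speeds.

We extend each $\psi_i$ to finite multisets $X$ of nonnegative numbers, by
keeping the $n$ largest elements or padding with zeros. Let $\Top_k(X)$ be the
sum of the $k$ largest elements. If $\U_i$ is the set corresponding to
$\psi_i$, and $\xi^\downarrow_{n+1}=0$, then
\[
  \psi_i(X)=\max_{\xi\in\U_i}\sum_{k=1}^n
  (\xi^\downarrow_k-\xi^\downarrow_{k+1})\Top_k(X),\qquad
  \Top_k(X)=\int_0^\infty\min\{k,|\{x\in X:x\ge\theta\}|\}\,d\theta .
\]
This standard representation (see~\cite{CS19}) has the following consequences.

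\begin{observation}\label{obs:norm}
The function $\psi_i$ is monotone, homogeneous, and subadditive under union, and
$\psi_i(X)\ge\max X$. Adding an element $x$, or increasing an element by $x$,
increases $\psi_i$ by at most $x$. If $\lambda\ge1$ and every value occurs in
$X'$ at most $\lambda$ times as often as in $X$, then
$\psi_i(X')\le\lambda\psi_i(X)$.
\end{observation}

We use only these properties, so we may add null jobs and assume $m\le n$.

\paragraph{1. Capacities and rounding.}
We use dual approximation~\cite{HS88}. The optimum lies between
$\max_j(a_j+b_j)/\max_is_i$ and $n$ times this value, so it suffices to try
$O_\eps(\log n)$ targets $T$. Give machine $i$ the \emph{capacity} $T_i=Ts_i$,
and scale the instance so that the largest capacity is $1$. A schedule is
\emph{feasible} if it respects the capacities. Assuming that one exists, we must
find a schedule with loads at most $(1+O(\eps))T_i$.

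Delete the machines with $T_i<\eps/n$. Moving their jobs to the fastest machine
adds at most $\eps$ to its load. Replace $b_j$ by
$\max\{b_j,\eps a_j,\eps^2/n^2\}$, rounded up to a power of $1+\eps$. Call $j$
\emph{thin} if $a_j<\eps^3b_j$, and otherwise round $a_j$ up to a power of
$1+\eps$. By Observation~\ref{obs:norm}, a feasible schedule still exists after
we multiply the capacities by $1+O(\eps)$ and round them up to powers of
$1+\eps$. From now on $a,b,T_i$ denote the modified values. Note that
$a_j\le2b_j/\eps$.

Let $Y$ be the set of powers of $1+\eps$ in $[\eps^2/n^2,\max_iT_i]$. It contains
all deviations and capacities, and $|Y|=O_\eps(\log n)$. The jobs of deviation
$y\in Y$ fall into $\kappa=O_\eps(1)$ possibly empty \emph{classes} $t=(y,\nu)$,
$1\le\nu\le\kappa$: one for the thin jobs, and one for each nominal time of the
other jobs. Let $\alpha_t$ be the largest nominal time in class $t$, or $0$ if
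the class is empty.

Let $g$ be the least integer with $\rho:=(1+\eps)^{-g}\le\eps^3/\kappa$. A class
$(y,\nu)$ is \emph{small} for machine $i$ if $y\le\rho T_i$, and \emph{large} if
$\rho T_i<y\le T_i$. Summing a geometric series gives the following.

\begin{observation}\label{obs:small}
If $t$ is small for $i$, then $\alpha_t\le\eps T_i$. A set with one job from each
class that is small for $i$ has total deviation at most $\eps T_i$.
\end{observation}

\paragraph{2. Configurations.}
A vector $c$ indexed by the classes is \emph{smooth} if
$c_{(\rho y,\nu)}\ge c_{(y,\nu)}$ whenever $y,\rho y\in Y$. Such a vector
consists of $\kappa g$ monotone sequences of length at most $|Y|$. If the entries
come from a set of size $k$, there are at most $2^{\kappa g(|Y|+k)}$ smooth
vectors. This is polynomial for $k=O_\eps(\log n)$. The same count of monotone
sequences is used in~\cite{CS19}.

\begin{definition}\label{def:conf}
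A \emph{configuration} for machine $i$ is a pair $(r,c)$ of nonnegative integer
vectors indexed by the classes, such that:
\begin{enumerate}
\item $r_t\le1/\eps$, and $r_t=0$ unless $t$ is large for $i$;
\item $c$ is smooth, and its nonzero entries have the form
$\lfloor(1+\eps)^k\rfloor\le2n$;
\item if $c_t>0$, then either $t$ is small for $i$, or $t$ is large for $i$ with
$c_t\ge1/\eps$ and $\alpha_t\le\eps T_i$.
\end{enumerate}
We put $\base_i(r,c)=\psi_i(r+c)+\sum_tr_t\alpha_t$, where a vector of counts
stands for the corresponding multiset of deviations.
\end{definition}

Each machine has $n^{O_\eps(1)}$ configurations. We think of $r$ as rigid slots,
whose number must be respected exactly. The counts $c$ may be exceeded slightly.

\paragraph{3. Rigid and fluid jobs.}
The accuracy needed for the rigid slots of a class depends on how much faster
capacity is available to absorb errors. Let $\capa(y)=\sum_{i:T_i\ge y}T_i$. For
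$y\in Y$ let $M_y=\{i:y\le T_i<y/\rho\}$ and
\[
  \eta_y=\frac{\eps^3}{8\kappa g}
  \max\Bigl\{\frac{\capa(y/\rho)}{\capa(y)},\ \frac1n\Bigr\}.
\]
At most $g$ values $y\in Y$ have $\capa(y/\rho)=0$. For all others, the first
term attains the maximum because $m\le n$, and these terms telescope along each
sequence $y,y/\rho,y/\rho^2,\dots$. Therefore
\begin{equation}\label{eq:bits}
  \sum_{y\in Y}\log(2/\eta_y)=O_\eps(\log n).
\end{equation}
For $t=(y,\nu)$ put $\eta_t=\eta_y$ and $\Lambda_t=|M_y|/\eps$. The machines of
$M$ have at most $\Lambda_t$ rigid slots of class $t$ in total. We guess a number
\[
  R_t\in\{\lfloor k\eta_t\Lambda_t\rfloor:0\le k\le\lceil1/\eta_t\rceil\}
\]
for every class. By~\eqref{eq:bits} there are $n^{O_\eps(1)}$ guesses. The $R_t$
jobs of class $t$ with the largest nominal times are \emph{rigid} (all jobs of
the class, if it has fewer). The others are \emph{fluid}, and $N_t$ is their
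number.

\begin{lemma}\label{lem:toconf}
If there is a feasible schedule, then for some guess there are configurations
$(r_i,c_i)_{i\in M}$ and an assignment of the fluid jobs such that:
\begin{enumerate}
\item $R_t-\eta_t\Lambda_t\le\sum_ir_{it}\le R_t$ for every class $t$;
\item machine $i$ receives at most $c_{it}$ fluid jobs of class $t$;
\item $\base_i(r_i,c_i)+L_i\le(1+5\eps)T_i$, where $L_i$ is the total nominal
time of the fluid jobs on $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_{it}$ be the number of jobs of class $t$ on $i$ in the feasible schedule.
Put $r_{it}=z_{it}$ if $t$ is large for $i$ and $z_{it}<1/\eps$, and $r_{it}=0$
otherwise. Let $f_i=z_i-r_i$. We obtain $c_{i,(y,\nu)}$ by rounding
$\sum_{k\ge0}f_{i,(y/\rho^k,\nu)}$ up to the next permitted value, which loses a
factor of at most $1+\eps$. The vector $c_i$ is smooth. For a class that is not
small, only the term $k=0$ can be nonzero. If it is nonzero, then the class is
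large and $z_{it}\ge1/\eps$. In this case $\alpha_t\le\eps T_i$, since either the
class is thin or $z_{it}\alpha_t\le T_i$. So $(r_i,c_i)$ is a configuration.

The terms with index $k$ form at most a copy of $f_i$ with all deviations scaled
by $\rho^k$. By Observation~\ref{obs:norm},
\[
  \psi_i(r_i+c_i)\le(1+\eps)(1+\rho+\rho^2+\cdots)\,\psi_i(z_i)
  \le(1+3\eps)\,\psi_i(z_i).
\]
The sum $\sum_tr_{it}\alpha_t$ overestimates the nominal time of the jobs counted
by $r_i$ only on thin classes, and by at most
$\sum_{y\le T_i}\eps^2y\le2\eps T_i$.

Choose $R_t$ so that the first statement holds. Then at least $N_t$ jobs of
class $t$ are counted by the vectors $f_i$. The fluid jobs have the $N_t$
smallest nominal times of the class. Hence each of them can take the place of a
distinct job counted by the $f_i$ whose nominal time is at least its own. This
gives the other two statements.
\qed\end{proof}

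\paragraph{4. From configurations to a schedule.}
We use the rounding theorem of Karp et al.~\cite{KLRTVV87}. Suppose that in each
column of a matrix $A$, the positive entries sum to at most $D$ and the negative
entries sum to at least $-D$. Then any vector $x$ can be rounded in polynomial
time, each entry up or down, to an integer vector $x'$ such that every entry of
$A(x'-x)$ is strictly less than $D$.

For Section~\ref{sec:main} we allow some \emph{extra} machines in the next lemma.
If all $\psi_i$ are equal, there may be up to $\eta_y|M_y|$ extra machines of
capacity $y$, for each $y\in Y$. Otherwise there are none. The quantities $M_y$,
$\capa(y)$ and $\Lambda_t$ always refer to $M$.

\begin{lemma}\label{lem:fromconf}
Suppose we are given configurations $(r_i,c_i)$ for the machines of $M$ and the
extra machines, and a fractional assignment $x$ of the fluid jobs to them, such
that for all $t$ and $i$,
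\[
  \sum_{i'}r_{i't}\ge R_t-2\eta_t\Lambda_t,\qquad
  \sum_{j\in t}x_{ij}\le(1+O(\eps))c_{it},
\]
\[
  \base_i(r_i,c_i)+\sum_ja_jx_{ij}\le(1+O(\eps))T_i .
\]
Then a schedule on $M$ with loads at most $(1+O(\eps))T_i$ can be found in
polynomial time.
\end{lemma}

\begin{proof}
Give each variable $x_{ij}>0$, with $j$ in class $t$, a column with three nonzero
entries: $1$ in a row for $(i,t)$, $a_j/(\eps T_i)$ in a row for $i$, and $-2$ in
a row for $j$. Since $c_{it}>0$, the second entry is at most $1$ by
Definition~\ref{def:conf} and Observation~\ref{obs:small}. Round with $D=2$. Each
job is then assigned at least once, and we drop duplicates. The nominal load of
$i$ grows by at most $2\eps T_i$, and each count with $c_{it}>0$ grows by at most
$2$. For a large class this is at most $2\eps c_{it}$. For the small classes,
these additional jobs have total deviation at most $2\eps T_i$. Now fill the
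rigid slots with rigid jobs. By Observation~\ref{obs:norm}, all loads are at most
$(1+O(\eps))T_i$.

It remains to place the \emph{leftovers} of each level $y$. These are the rigid
jobs of deviation $y$ that got no slot, each of load at most $3y/\eps$, and the
job sets of the extra machines of capacity $y$, each of load at most $2y$. If
$\capa(y/\rho)=0$, then $2\eta_y|M_y|/\eps<1$ and there are no leftovers.
Otherwise, using $y|M_y|\le\capa(y)-\capa(y/\rho)$, their total load is at most
\[
  \frac{8\kappa}{\eps^2}\,\eta_y\,y|M_y|
  \le\frac\eps g\min\{\capa(y/\rho),\ \capa(y)-\capa(y/\rho)\}.
\]
Sum this bound over all levels $y'\ge y$. Use the first term of the minimum for
the at most $g$ levels below $y/\rho$, and the second term, which telescopes, for
the others. The sum is at most $2\eps\,\capa(y/\rho)$.

We place the leftovers in order of decreasing level. For a leftover of level $y$,
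there is always a machine $i\in M$ with $T_i\ge y/\rho$ whose leftovers so far
have total load at most $2\eps T_i$. We put it there, which adds at most
$3y/\eps\le\eps T_i$. By subadditivity, each load grows by at most $3\eps T_i$.
\qed\end{proof}

\paragraph{5. Choosing the configurations.}
A \emph{profile} is a smooth vector with entries in
\[
  G=\{\eps(1+\eps)^k:k=0,1,2,\dots\}\cap(0,4n^2].
\]
There are $n^{O_\eps(1)}$ profiles. If a smooth vector has entries in $[0,2n^2]$,
then rounding each entry up to $G$ gives a profile.

Our instances of Problem~\ref{pb:path} contain a \emph{rigid counter} for each
class with $\Lambda_t>0$. It is always open and has accuracy $\eta_t$. An arc
that selects a configuration $(r,c)$ adds $r_t/\Lambda_t$ to it, and its interval
at the sink is $[R_t/\Lambda_t-\eta_t,\,R_t/\Lambda_t]\cap[0,1]$. Guesses for
which this interval is empty are skipped. All intervals that we do not specify
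are $[0,1]$. The rigid counters accept the configurations of
Lemma~\ref{lem:toconf}. On an almost feasible path, they guarantee the first
condition of Lemma~\ref{lem:fromconf}.

\begin{theorem}\label{thm:norms}
Problem~\ref{pb:norms} has a deterministic $(1+\eps)$-approximation algorithm
with running time $|I|^{O_\eps(1)}$.
\end{theorem}

\begin{proof}
Besides $T$ and $R$, guess a profile $q$ with $q_t\ge N_t$ for all $t$. Take the
nodes $0,\dots,m$, with one arc from $i-1$ to $i$ for each configuration $(r,c)$
of machine $i$ with $\base_i(r,c)\le(1+5\eps)T_i$. In addition to the rigid
counters, use one counter for each class with $q_t>\eps$. It is always open and
has accuracy $\eps$, increments $c_t/q_t$, and the interval $[1-\eps,1]$ at the
sink. By~\eqref{eq:bits} the width is $O_\eps(\log n)$.

If $q$ is $\sum_ic_i$ rounded up to $G$, then the configurations of
Lemma~\ref{lem:toconf} form a feasible path. So Lemma~\ref{lem:dp} returns, in
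polynomial time, configurations with $\sum_ic_{it}\ge(1-2\eps)N_t$ for all $t$.
Split each fluid job of class $t$ among the machines in proportion to $c_{it}$.
Since $a=0$, Lemma~\ref{lem:fromconf} applies and gives the ratio $1+O(\eps)$.
Rescaling $\eps$ completes the proof.
\qed\end{proof}

\section{A PTAS for uniform machines}\label{sec:main}

We now turn to Problem~\ref{pb:robust}. All machines have the same function
$\psi$, so we write $\base$ for $\base_i$, and machines of equal capacity are
interchangeable. The proportional split no longer works. Within a thin class the
nominal times can differ by polynomial factors, and a machine with many slots may
only have room for the shortest jobs. One counter for each class and each rounded
nominal time would give width $\Theta(\log^2n)$. We show instead that there is a
single order of the machines in which all classes are consumed from their longest
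job to their shortest.

\paragraph{1. Stages.}
Sort the fluid jobs of class $t$ by nonincreasing nominal time, and let the
$k$-th of them occupy the interval $[k-1,k)$. Let $A_t(z)$ be the nominal time of
the job at $z$, with $A_t(z)=0$ for $z\ge N_t$. For $0\le z\le z'$, the mean of
$A_t$ on $[z,z']$ is
\[
  \mu_t(z,z')=\int_0^1A_t\bigl((1-\theta)z+\theta z'\bigr)\,d\theta .
\]
It is nonincreasing in both arguments.

Fix the configurations and the loads $L_i$ of Lemma~\ref{lem:toconf}. Give each
machine a \emph{position} $\pi_i\in[0,m]$. Its weight in \emph{stage}
$k\in\{0,\dots,m\}$ is $w_{ik}=\max\{0,1-|\pi_i-k|\}$. So each machine is divided
between at most two consecutive stages, with weights summing to $1$. For
$0\le k\le m+1$ let
\[
  P_{kt}=\sum_{k'<k}\sum_iw_{ik'}c_{it}.
\]
Stage $k$ takes the part $[P_{kt},P_{k+1,t}]$ of class $t$ and shares it in
proportion to $w_{ik}c_{it}$. Machine $i$ then receives the nominal load
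\[
  \lambda_i(\pi)=\sum_{k,t}w_{ik}\,c_{it}\,\mu_t(P_{kt},P_{k+1,t}).
\]

\begin{lemma}\label{lem:stages}
There are positions $\pi$ with $\lambda_i(\pi)\le L_i$ for all $i$.
\end{lemma}

\begin{proof}
The function $\mu_t$ is bounded, and it is continuous where $z<z'$. Since also
$w_{ik}c_{it}\le P_{k+1,t}-P_{kt}$, each $\lambda_i$ is continuous. By Brouwer's
theorem, the map that replaces each $\pi_i$ by the point of $[0,m]$ nearest to
$\pi_i+\lambda_i(\pi)-L_i$ has a fixed point $\pi$. At this point,
$\lambda_i>L_i$ implies $\pi_i=m$, and $\pi_i>0$ implies $\lambda_i\ge L_i$.

Suppose that some machine has $\lambda_i>L_i$. Its position is $m$ and there are
only $m-1$ other machines. So for some $k\in\{0,\dots,m-1\}$, no position lies in
$(k,k+1)$. Let $X=\{i:\pi_i\ge k+1\}$. Then
$\sum_{i\in X}\lambda_i>\sum_{i\in X}L_i$.

The machines in $X$ use only stages after $k$, and the others use only stages up
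to $k$. With $z_t=\sum_{i\notin X}c_{it}$, it follows that
\[
  \sum_{i\in X}\lambda_i\le\sum_t\int_{z_t}^\infty A_t(z)\,dz .
\]
In the assignment of Lemma~\ref{lem:toconf}, the machines outside $X$ hold at
most $z_t$ fluid jobs of class $t$. Hence the right-hand side is at most
$\sum_{i\in X}L_i$, a contradiction.
\qed\end{proof}

The fixed point is needed only in the analysis.

\paragraph{2. The graph.}
Fix a guess $R$. A path will choose profiles $q_0\le q_1\le\dots\le q_{m+2}$,
where $q_k$ is meant to be $P_k$ rounded up. The nodes of \emph{round}
$k\in\{0,\dots,m\}$ are the tuples $(k,l,q_k,q_{k+1},q_{k+2})$, where
$q_k\le q_{k+1}\le q_{k+2}$ are profiles and $l\in\{0,\dots,m\}$ counts the
machines selected so far. Each such node has a copy, called its \emph{closing
node}. Let $m_y$ be the number of machines of capacity $y$, and let
$\zeta=\eps^2/(2n^2)$. The arcs are as follows.
\begin{itemize}
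\item The source has an arc to each node $(0,0,q_0,q_1,q_2)$ with
$q_0=(\eps,\dots,\eps)$.
\item A \emph{machine arc} joins two non-closing nodes of round $k$ and only
increases $l$ by one. It selects a capacity $y$ with $m_y>0$, a configuration
$(r,c)$ for this capacity, and weights $w,w'\ge0$ for stages $k$ and $k+1$. The
weights are multiples of $\zeta$ with $w+w'\le1$, and $w'=0$ if $k=m$. The arc
exists if
\begin{equation}\label{eq:arc}
  \base(r,c)+\sum_tc_t\bigl(w\,\mu_t(q_{kt},q_{k+1,t})
  +w'\mu_t(q_{k+1,t},q_{k+2,t})\bigr)\le(1+5\eps)y .
\end{equation}
\item Each non-closing node has an arc to its closing node. If $k<m$, the closing
node has arcs to all nodes $(k+1,l,q_{k+1},q_{k+2},q_{k+3})$. If $k=m$, it has an
arc to the sink, provided that $q_{m+1,t}\ge N_t$ for all $t$.
\end{itemize}
The graph is acyclic and has size $n^{O_\eps(1)}$.

\paragraph{3. The counters.}
We use the rigid counters as before. For each $y$ with $m_y>0$ there is a
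\emph{machine counter}. It is always open and has accuracy $\eta_y$, and each
machine arc of capacity $y$ adds $1/m_y$ to it.

For each class $t$ and each $u\in G$ there is a \emph{prefix counter} $(t,u)$ of
accuracy $\eps$. Say that stage $k$ \emph{feeds} $(t,u)$ if
\[
  q_{kt}<u\qquad\text{and}\qquad\eps u\le q_{k+1,t}\le u .
\]
The counter is open at a node of round $k$, closing or not, if stage $k$ or stage
$k+1$ feeds it. A machine arc of round $k$ adds $wc_t/u$ to it if stage $k$ feeds
it, and also adds $w'c_t/u$ if stage $k+1$ feeds it. At a closing node of round
$k$ with $q_{kt}<q_{k+1,t}=u$, its interval is $[1-4\eps,1]$.

Along any path the profiles are nondecreasing, so the stages that feed a counter
are consecutive, as are the nodes where it is open. A stage feeds only
$O_\eps(1)$ counters of each class. Together with~\eqref{eq:bits}, this shows
that we have an instance of Problem~\ref{pb:path} of width $O_\eps(\log n)$.

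\begin{lemma}\label{lem:complete}
If there is a feasible schedule, then for some guess $R$ there is a feasible
path.
\end{lemma}

\begin{proof}
Take the guess and the configurations of Lemma~\ref{lem:toconf}, and the
positions of Lemma~\ref{lem:stages}. Each $P_k$ is a nonnegative combination of
smooth vectors and has entries at most $2n^2$. Let $q_k$ be the profile obtained
by rounding it up, and let $q_{m+2}=q_{m+1}$. Then
$q_{m+1,t}\ge\sum_ic_{it}\ge N_t$. Select machine $i$ in round
$\lfloor\pi_i\rfloor$, with its weights rounded down to multiples of $\zeta$.
Since $q_k\ge P_k$ and $\mu_t$ is nonincreasing, the sum in~\eqref{eq:arc} is at
most $\lambda_i(\pi)\le L_i$. So these arcs exist. The rigid counters and the
machine counters clearly stay in their intervals.

Consider a prefix counter $(t,u)$. Stage $m+1$ contributes nothing to it, and
every stage $k\le m$ that feeds it has $P_{k+1,t}\le u$. So its value never
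exceeds $1$. Now suppose that $q_{kt}<q_{k+1,t}=u$, and let $k_0,\dots,k$ be the
stages that feed the counter. We have $P_{k_0t}\le\eps u$. This is clear if
$k_0=0$. Otherwise stage $k_0-1$ does not feed the counter, which forces
$q_{k_0t}<\eps u$. Moreover $u>\eps$, and hence $P_{k+1,t}\ge(1-\eps)u$. Rounding
the weights loses at most $m\cdot2\zeta\cdot2n\le2\eps^2\le2\eps u$ in total. At
the closing node of round $k$, the value of the counter is therefore at least
$(P_{k+1,t}-P_{k_0t}-2\eps u)/u\ge1-4\eps$.
\qed\end{proof}

\begin{lemma}\label{lem:sound}
From an almost feasible path, a schedule with loads at most $(1+O(\eps))T_i$ can
be found in polynomial time.
\end{lemma}

\begin{proof}
The path selects at most $(1+\eta_y)m_y$ machines of capacity $y$, and
$m_y\le|M_y|$. We identify them with machines of $M$ and, where necessary, with
extra machines. Unused machines get the configuration $(0,0)$.

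Define $P'_{kt}$ like $P_{kt}$, but from the weights and configurations on the
path. Suppose that $q_{kt}=u>\eps$ for some $k\le m+1$, and let $k'\le k$ be the
first index with $q_{k't}=u$. Then $k'\ge1$, and at the closing node of round
$k'-1$ the counter $(t,u)$ has value at least $1-5\eps$. Only stages before $k'$
feed it, so $P'_{kt}\ge(1-5\eps)u$. Consequently,
\[
  z_{kt}:=\eps+\frac{P'_{kt}}{1-5\eps}\ \ge\ q_{kt}
  \qquad\text{for all $t$ and all $0\le k\le m+1$.}
\]
Let stage $k$ take the part $[z_{kt},z_{k+1,t}]$ of class $t$ and share it in
proportion to $w_{ik}c_{it}$. Machine $i$ receives at most $c_{it}/(1-5\eps)$
jobs of class $t$. Since
$\mu_t(z_{kt},z_{k+1,t})\le\mu_t(q_{kt},q_{k+1,t})$, its nominal load is at most
$1/(1-5\eps)$ times the sum in~\eqref{eq:arc}.

As $z_{0t}=\eps$ and $z_{m+1,t}\ge N_t$, each fluid job is assigned to an extent
between $1-\eps$ and $1$. Scaling its fractions to sum to $1$ loses a factor of at
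most $1/(1-\eps)$. All conditions of Lemma~\ref{lem:fromconf} now hold.
\qed\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic $(1+\eps)$-approximation algorithm for $Q|\U|C_{\max}$
with running time $|I|^{O_\eps(1)}$, for every symmetric set $\U$ given by a
value oracle.
\end{theorem}

\begin{proof}
For each target $T$ and each guess $R$, run the algorithm of Lemma~\ref{lem:dp} on
the instance above. Its size is polynomial and its width is $O_\eps(\log n)$.
Convert each path found by Lemma~\ref{lem:sound}, and return a schedule for the
smallest successful target. By Lemma~\ref{lem:complete}, every target $T\ge\OPT$
is successful. The ratio is thus $1+O(\eps)$, and rescaling $\eps$ gives the
claim.
\qed\end{proof}

Apart from the initial normalization, both schemes use the oracle only to decide
which arcs exist. After relaxing these tests by a factor $1+\eps$, approximate
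values suffice for them. This covers sets such as the Euclidean ball, for which
$\psi$ takes irrational values.

\end{document}
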